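\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local-in-space blowup for the generalized rod equation]
{A short proof of local-in-space blowup for a class of nonlinear
dispersive wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the local-in-space blowup theorem of Brandolese and
Cortez for the generalized hyper-elastic rod equation
$u_t-u_{txx}+[f(u)]_x-[f(u)]_{xxx}+\bigl[g(u)+\frac{f''(u)}{2}u_x^2\bigr]_x=0$.
Along a characteristic, we subtract from the steepness $-u_x$ the total
variation of~$u$. The difference satisfies a scalar Riccati inequality with
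constant coefficients. This replaces the coupled differential inequalities of
the earlier proofs. The two cases of the theorem are treated together, and the
data are not regularized. The argument also covers solutions of infinite energy
and gives a smaller upper bound for the lifespan.
\end{abstract}

\maketitle

\section{Introduction}

A wave travelling in shallow water may keep its shape, or it may steepen until
it breaks. The Korteweg--de Vries equation describes only the first behavior.
Both occur for the equation derived by Camassa and Holm~\cite{CH93},
\begin{equation}
\label{CH}
u_t+\kappa u_x-u_{xxt}+3uu_x=uu_{xxx}+2u_xu_{xx},\qquad x\in\R,\quad t>0,
\end{equation}
whose solutions can acquire an infinite slope while staying bounded.
Singularities of the same kind appear in Dai's model~\cite{Dai98} for waves in a
thin hyper-elastic rod,
\begin{equation}
\label{rod}
u_t-u_{xxt}+3uu_x=\gamma(2u_xu_{xx}+uu_{xxx}),\qquad x\in\R,\quad t>0,
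\end{equation}
in which $\gamma$ is a constant of the material.

The classical way of proving that a wave breaks, as in the work of Constantin
and Escher~\cite{CE98}, is to show that its steepness $y(t)$ at a well chosen
moving point satisfies
\begin{equation}
\label{riccati}
y'\ge\frac\gamma2\,(y^2-a^2).
\end{equation}
If $\gamma>0$ and $y(0)>a\ge0$, then $y$ cannot stay finite for all time. The
constant~$a$ comes from the conservation of the energy, so the resulting
criteria involve the norm $\|u_0\|_{H^1}$; see also \cite{Zhou05,TYZ14}.

Brandolese~\cite{Bra14} discovered that, for~\eqref{rod} with $1\le\gamma\le4$,
one can do without this norm: a condition on $u_0$ and $u_0'$ at one point is
enough. Brandolese and Cortez~\cite{BC14} extended this \emph{local-in-space}
criterion to a class of equations containing \eqref{CH} and~\eqref{rod}. Their
result is Theorem~\ref{th:BC} below. Its proof in~\cite{BC14} consists of:
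\begin{itemize}
\item[-] a reduction to data in $H^3$, through approximation and the
well-posedness theory;
\item[-] one-sided convolution estimates, obtained by adjusting two parameters
in each of the two cases of the theorem;
\item[-] a coupled system of differential inequalities for
$A=\beta(u-c)-u_x$ and $B=\beta(u-c)+u_x$ along a characteristic, from which
the signs of $A$ and $B$ are shown to persist;
\item[-] a further differential inequality, for $\sqrt{-AB}$.
\end{itemize}
Yang~\cite{Yang25} recently improved the criterion, using the same convolution
estimates and a modified pair $A,B$. Such pairs also underlie the recent work on
Camassa--Holm type equations in \cite{LYY26,ZLJ26}. For other local-in-space
criteria see \cite{BC14b,Hoang16} and Novruzov~\cite{Nov17}; we have not been
able to consult the text of the last paper.

We show here that the scalar inequality~\eqref{riccati} is enough, with a
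constant~$a$ depending only on the value of $u_0$ at one point. The reason is
that the nonlocal term cannot change the value of $u$ along a characteristic
without adding at least as much to the steepness $-u_x$. We therefore take for
$y$ \emph{the steepness minus the total variation of $u$ along the
characteristic}. As far as we know, this choice is new.

\section{Blowup criteria for the generalized hyper-elastic rod equation}

We work with the generalized rod equation of Holden and Raynaud~\cite{HR07}, in
the nonlocal form
\begin{equation}
\label{genrod}
\begin{cases}
u_t+f'(u)u_x+\partial_xp*\Bigl[g(u)+\frac{f''(u)}{2}u_x^2\Bigr]=0,
 &x\in\R,\quad t>0,\\
u(0,x)=u_0(x), &x\in\R,
\end{cases}
\end{equation}
where $p(x)=\frac12e^{-|x|}$. Throughout the paper,
\[
f,g\in C^\infty(\R)\qquad\text{and}\qquad f''\ge\gamma>0.
\]
Tian, Yan and Zhang~\cite{TYZ14} proved that each $u_0\in H^s(\R)$, $s>3/2$,
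gives rise to a unique maximal solution
\begin{equation}
\label{class}
u\in C([0,T^*),H^s(\R))\cap C^1([0,T^*),H^{s-1}(\R)),\qquad 0<T^*\le\infty.
\end{equation}
We need this fact only to give a meaning to $T^*$ in the next statement.

\subsection*{Main results}
Our purpose is to prove the following theorem.

\begin{theorem}[Brandolese and Cortez \cite{BC14}]
\label{th:BC}
Suppose that $g$ has a global extremum at a point $c\in\R$, and that
$\phi=\sqrt{|g-g(c)|/\gamma}$ is $K$-Lipschitz, where either
\begin{enumerate}
\item $g(c)=\min_\R g$ and $0\le K\le1$, or
\item $g(c)=\max_\R g$ and $0\le K\le1/\sqrt8$.
\end{enumerate}
Put $\beta=\frac12\bigl|\sqrt{1\pm8K^2}-1\bigr|$, with the upper sign in
case~{\rm(1)} and the lower sign in case~{\rm(2)}. If $u_0\in H^s(\R)$, $s>3/2$,
and
\[
u_0'(x_0)<-\beta\,|u_0(x_0)-c|
\]
for some $x_0\in\R$, then the solution~\eqref{class} has a finite lifespan:
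\begin{equation}
\label{T-BC}
T^*\le\frac{2}{\gamma\sqrt{u_0'(x_0)^2-\beta^2\bigl(u_0(x_0)-c\bigr)^2}}.
\end{equation}
\end{theorem}

The hypotheses on $g$ will serve only to split it into two terms, as
in~\eqref{split} below, and the proof is clearest if one starts from this
splitting. We call $u$ a \emph{$C^1$ solution on $[0,T^*)$} if
$u\in C^1([0,T^*)\times\R)$, if $u$ and $u_x$ are bounded on $[0,T]\times\R$ for
every $T<T^*$, and if \eqref{genrod} holds pointwise. Every solution in the
class~\eqref{class} is a $C^1$ solution, because $H^{s-1}(\R)$ embeds into the
bounded continuous functions.

\begin{theorem}
\label{th:main}
Suppose that there are a function $h\in C^1(\R)$ and a $1$-Lipschitz function
$r\colon\R\to[0,\infty)$ such that
\begin{equation}
\label{split}
g=h+\frac\gamma2\,r^2\qquad\text{and}\qquad |h'|\le\gamma r.
\end{equation}
Let $u$ be a $C^1$ solution on $[0,T^*)$, let $x_0\in\R$, and put
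$a=r(u_0(x_0))$. If $u_0'(x_0)<-a$, then
\begin{equation}
\label{T-new}
T^*\le\frac2\gamma\int_{|u_0'(x_0)|}^\infty\frac{\dd\eta}{\eta^2-a^2}
\le\frac{2}{\gamma\sqrt{u_0'(x_0)^2-a^2}}.
\end{equation}
\end{theorem}

\begin{remark}[The Camassa--Holm equation]
Equation~\eqref{CH} corresponds to $f(u)=\frac12u^2$, $g(u)=\kappa u+u^2$ and
$\gamma=1$. The splitting is given by $r(u)=|u+\frac\kappa2|$ and
$h=\frac12r^2-\frac14\kappa^2$. The criterion reads
$u_0'(x_0)<-|u_0(x_0)+\frac\kappa2|$.
\end{remark}

\begin{remark}[The classical rod equation]
Equation~\eqref{rod} corresponds to $f(u)=\frac\gamma2u^2$ and
$g(u)=\frac{3-\gamma}2u^2$. If $1\le\gamma\le4$, the equation
$b(1+b)=(3-\gamma)/\gamma$ has a root $b\in[-\frac12,1]$. Taking $r(u)=|bu|$ and
$h(u)=\frac\gamma2bu^2$ gives the criterion $u_0'(x_0)<-|b\,u_0(x_0)|$
of~\cite{Bra14}.
\end{remark}

Both theorems are proved in Section~\ref{sec:proof}, and some by-products are
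collected in Section~\ref{sec:further}. Two ingredients of the proof are known,
although we prove them in full. Lemma~\ref{lem} is a reformulation of the
convolution estimates of \cite{Bra14,BC14}, which go back to
\cite{CE98,Zhou05}. The study of $u_x$ along characteristics comes from
\cite{McK98,Con00}. The fact that it requires no second derivative of $u$ is
familiar from Lagrangian formulations; see \cite{HR07} and
\cite[Lemma~2.3]{LYY26}.

\section{The proof of Theorems~\ref{th:BC} and~\ref{th:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $F=g(u)+\frac12f''(u)u_x^2$ and $P=p*F$, so that $u_t+f'(u)u_x=-P_x$. The
formula for $p$ gives
\begin{equation}
\label{P}
(P\pm P_x)(t,x)=\int_0^\infty e^{-\xi}F(t,x\pm\xi)\dd\xi,
\qquad P_{xx}=P-F.
\end{equation}
Like $F$, the functions $P$, $P_x$ and $P_{xx}$ are continuous and bounded on
$[0,T]\times\R$ for every $T<T^*$.

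\begin{lemma}
\label{lem}
We have $P\ge h(u)+|P_x|$.
\end{lemma}

\begin{proof}
Fix $t$ and let $H(x)=h(u(t,x))$. By~\eqref{split},
\[
F\ge H+\frac\gamma2\bigl(r(u)^2+u_x^2\bigr)\ge H+\gamma\,r(u)|u_x|\ge H+|H'|.
\]
As $H$ is bounded, \eqref{P} gives, for both signs,
\[
(P\pm P_x)(t,x)\ge-\int_0^\infty\partial_\xi\bigl[e^{-\xi}H(x\pm\xi)\bigr]\dd\xi
=H(x).\qedhere
\]
\end{proof}

Let $q(t,x)$ be the flow defined by $q_t=f'(u(t,q))$ and $q(0,x)=x$. The field
$f'(u)$ is $C^1$, and it is bounded on each strip $[0,T]\times\R$. Hence $q$ is
defined and $C^1$ on $[0,T^*)\times\R$, with $q_x>0$ and
$\partial_tq_x=(f''(u)u_x)(t,q)\,q_x$. We integrate the equation along the flow,
and then differentiate in~$x$:
\[
u(t,q)=u_0-\int_0^tP_x(\tau,q)\dd\tau,\qquad
u_x(t,q)\,q_x=u_0'-\int_0^tP_{xx}(\tau,q)\,q_x\dd\tau.
\]
These identities show that $U(t)=u(t,q(t,x_0))$ and $S(t)=-u_x(t,q(t,x_0))$ are
$C^1$ functions, with
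\[
U'=-P_x,\qquad S'=f''(U)S^2+P_{xx}=\tfrac12f''(U)S^2-g(U)+P,
\]
where $P$ and its derivatives are evaluated at $(t,q(t,x_0))$. By
Lemma~\ref{lem} and~\eqref{split},
\begin{equation}
\label{key}
S'\ge\frac\gamma2\bigl(S^2-r(U)^2\bigr)+|U'|.
\end{equation}

Now set
\[
L(t)=\int_0^t|U'(\tau)|\dd\tau,\qquad y=S-L.
\]
Since $r$ is $1$-Lipschitz, $0\le r(U)\le a+L$. Thus \eqref{key} gives
\[
y'\ge\frac\gamma2\bigl((y+L)^2-(a+L)^2\bigr)
=\frac\gamma2\,(y^2-a^2)+\gamma L\,(y-a).
\]
We have $y(0)=|u_0'(x_0)|>a$, and $y'>0$ wherever $y>a$. So $y>a$ on all of
$[0,T^*)$, and we may drop the last term, which leaves~\eqref{riccati}.
Separating the variables we find, for every $t<T^*$,
\[
\frac{\gamma t}{2}\le\int_{y(0)}^{\infty}\frac{\dd\eta}{\eta^2-a^2}
\le\int_{y(0)}^{\infty}\frac{\eta\dd\eta}{(\eta^2-a^2)^{3/2}}
=\frac1{\sqrt{y(0)^2-a^2}}.
\]
This proves~\eqref{T-new}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BC}]
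With the signs chosen as in the statement, $g=g(c)\pm\gamma\phi^2$. Hence
$|g(v)-g(w)|\le\gamma K|v-w|\,(\phi(v)+\phi(w))$, and letting $w\to v$ gives
$|g'|\le2\gamma K\phi$. The number $b=\frac12(\sqrt{1\pm8K^2}-1)$ lies in
$[-\frac12,1]$ and satisfies $b(1+b)=\pm2K^2$ and $|b|=\beta$. Define
\begin{equation}
\label{choice}
h=g(c)+\frac{g-g(c)}{1+b},\qquad r=\frac{2K}{1+b}\,\phi.
\end{equation}
Then
\[
g-h=\frac{\pm b}{1+b}\,\gamma\phi^2=\frac\gamma2\,r^2,
\qquad |h'|=\frac{|g'|}{1+b}\le\gamma r,
\]
and $r$ is Lipschitz with constant $2K^2/(1+b)=\beta\le1$. Since $r(c)=0$, we
also have $a=r(u_0(x_0))\le\beta|u_0(x_0)-c|$. Therefore Theorem~\ref{th:main}
applies, and \eqref{T-new} implies~\eqref{T-BC}.
\end{proof}

\section{Further consequences and concluding remarks}
\label{sec:further}

The proof used neither the decay of $u$ nor the conservation of the energy. So
Theorem~\ref{th:BC} holds for all $C^1$ solutions, including periodic ones and
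those with different limits at $\pm\infty$. This contains the infinite energy
version of the criterion given in the last section of~\cite{BC14}.

Keeping the exact value of $a$, and the first bound in~\eqref{T-new}, gives a
more precise statement.

\begin{corollary}
\label{cor:log}
Let $g$, $\phi$, $K$ and $\beta$ be as in Theorem~\ref{th:BC}, with $K>0$. Let
$u$ be a $C^1$ solution on $[0,T^*)$, let $x_0\in\R$, and put
$a=\frac\beta K\phi(u_0(x_0))$. If $u_0'(x_0)<-a$, then
\begin{equation}
\label{T-log}
T^*\le\frac1{\gamma a}\log\frac{|u_0'(x_0)|+a}{|u_0'(x_0)|-a},
\end{equation}
where the right-hand side means $2/(\gamma|u_0'(x_0)|)$ if $a=0$.
\end{corollary}

\begin{proof}
In~\eqref{choice} we have $r=\frac\beta K\phi$. It remains to compute the
integral in~\eqref{T-new}.
\end{proof}

The blowup condition in Corollary~\ref{cor:log} is due to Yang~\cite{Yang25},
whose estimate for $T^*$ is the second bound in~\eqref{T-new}. For fixed $a>0$
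and $|u_0'(x_0)|=a+\varepsilon$, that bound grows like $\varepsilon^{-1/2}$ as
$\varepsilon\to0$, whereas \eqref{T-log} grows like $\log(1/\varepsilon)$.

Theorem~\ref{th:main} also applies to some functions $g$ with no extremum, such
as $g(u)=\kappa u$.

\begin{corollary}
Suppose that $|g'|\le\gamma a$ on $\R$, for a constant $a\ge0$. If $u$ is a
$C^1$ solution on $[0,T^*)$ and $u_0'(x_0)<-a$ for some $x_0\in\R$, then
\eqref{T-log} holds.
\end{corollary}

\begin{proof}
Take $r\equiv a$ and $h=g-\frac\gamma2a^2$ in Theorem~\ref{th:main}.
\end{proof}

Finally, each of the two restrictions on $K$ in Theorem~\ref{th:BC} is used
once. The condition $K\le1/\sqrt8$ makes $b$ real in case~(2), and the condition
$K\le1$ makes $r$ a $1$-Lipschitz function in case~(1). We do not remove these
restrictions. In particular, for the rod equation~\eqref{rod} the range obtained
here is still $1\le\gamma\le4$.

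\end{document}
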